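\documentclass[aps,preprint,pra]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Pinning and drift of localised Faraday patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pattern sustained by a localised source of energy can move even though the source is at rest. For Faraday waves, this motion has been attributed to a secondary instability of a quintic Ginzburg--Landau equation with nonlinear gradients. In this article, we determine when such patterns drift under a wide pump near onset. We prove that the localised state of that amplitude equation is stable for every pump strength and profile, so the proposed instability does not occur. We then treat the parametrically driven nonlinear Schr\"odinger equation itself, for all times. An even pump pins the pattern. A skewed pump produces a stable, time-periodic drifting pattern, with no secondary bifurcation. We obtain its velocity explicitly, and show that the drift reverses when the ratio of dissipation to detuning crosses $2/\sqrt3$. We also correct the published saturation coefficient by a factor of $36$.
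\end{abstract}

\maketitle

\section{Introduction}

Vibrated fluids, chains of pendula and optical cavities all respond to a periodic modulation of a parameter by forming sub-harmonic standing waves. The envelope of these \emph{Faraday patterns} obeys the parametrically driven nonlinear Schr\"odinger (pdnlS) equation \cite{Miles},
\begin{equation}\label{pdnls}
\partial_t\psi=-(\mu+i\nu)\psi-i\alpha\partial_{xx}\psi-i|\psi|^2\psi+\gamma(x)\bar\psi ,
\end{equation}
with dissipation $\mu>0$, detuning $\nu>0$, dispersion $\alpha>0$ and pump $\gamma$. We work on the whole line and, unless stated otherwise, in units where $\nu=\alpha=1$.

A uniform pump above $\mu$ creates a pattern of unit wavenumber, which saturates through a quintic nonlinearity \cite{Coullet}. For the Gaussian pump $\gamma_o\exp(-x^2/2\sigma^2)$, Urra et al.\ \cite{Urra} found localised Gauss--Hermite modes with thresholds $\gamma_o^{(m)}\simeq\mu+(2m+1)/\sigma$. Mar\'in et al.\ \cite{Marin} then derived, by a formal expansion, an amplitude equation containing nonlinear gradients. From simulations, they concluded that these terms trigger a spontaneous drift at some $\gamma_D\in(\gamma_o^{(2)},\gamma_o^{(3)})$, in which the phase moves while the modulus stays in place. They proposed the law $v=\sqrt{\beta(\gamma_o-\gamma_D)}$, and reported drift in simulations of Eq.~\eqref{pdnls} and in a water channel.

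Other sources of drift are well known. Spatial ramps select a wavenumber, and ramps selecting different wavenumbers push a pattern along \cite{Kramer,Rehberg,Riecke}. Faraday patterns also drift when reflection symmetry is broken externally \cite{Petrelis}. On the rigorous side, degenerate Ginzburg--Landau equations have been justified over finite times in homogeneous media \cite{Shepeleva}. Recently, Bengel \cite{Bengel} proved drift and pinning for the Lugiato--Lefever equation on a circle, with an imposed transport term and assuming spectral stability. We know of no corresponding result for localised Faraday patterns.

In this article, we work in the regime for which the amplitude equation of Ref.~\cite{Marin} was derived. We show that its linearisation has a hidden self-adjoint structure that rules out the secondary instability (Theorem~\ref{T1}). We use this structure to construct an attracting circle of patterns of Eq.~\eqref{pdnls}, and we compute the motion along it (Theorem~\ref{T2}). The true drift appears two orders beyond the amplitude equation. Its direction can be read from the shape of the pump (Theorem~\ref{T3}).

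\section{Results}

\subsection{Absence of a drift threshold in the amplitude equation}

For a small parameter $\epsilon$, we consider the pumps
\begin{equation}\label{pump}
\gamma(x)=\mu\,e^{2\eta^2R(X)},\qquad X=\frac{\epsilon x}{2},\quad T=\frac{\epsilon^2t}{2\mu},\quad \eta=\frac{\epsilon}{2\mu}.
\end{equation}
Throughout, $R$ is smooth, $R\to-\infty$ as $|X|\to\infty$, and $R$ and each of its derivatives grow at most polynomially. We assume that the pump is above threshold, meaning that the largest eigenvalue $\Lambda$ of $\partial_X^2+R$ is positive. We do not assume that $\Lambda$ is small. The Gaussian pump is the case
\[
R=\Delta-X^2,\qquad \epsilon^2=2\mu/\sigma,\qquad \gamma_o=\mu e^{\Delta/(\mu\sigma)}.
\]
There $\Lambda=\Delta-1$, and $\gamma_o^{(m)}$ corresponds to $\Delta\simeq2m+1$. Primes and unmarked integrals refer to $X$.

For $\psi\simeq\epsilon^{1/2}C(X,T)e^{ix}+c.c.$, the amplitude equation reads
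\begin{equation}\label{amp}
\partial_TC=C''+RC-2i\left[3(|C|^2C)'-2C(|C|^2)'\right]-9|C|^4C .
\end{equation}
For all values of its parameters, Eq.~(4) of Ref.~\cite{Marin} rescales to Eq.~\eqref{amp} with $R=\Delta-X^2$.

\begin{theorem}\label{T1}
(i) The equation
\begin{equation}\label{r}
r''+Rr-\tfrac14r^5=0
\end{equation}
has a unique positive decaying solution. Up to a constant phase, the only stationary $H^2$ solution of Eq.~\eqref{amp} without zeros is
\[
C_*=re^{i\vartheta},\qquad \vartheta(X)=\tfrac52\int_0^Xr^2 .
\]
(ii) Every classical solution with values in $H^2$ whose modulus is independent of time is stationary.

(iii) The linearisation $\mathcal L$ of Eq.~\eqref{amp} at $C_*$ has real, discrete spectrum. Zero is a simple eigenvalue, with eigenfunction $iC_*$, and all other eigenvalues are negative. Solutions starting near $C_*$ in $\mathcal X=\{C\in H^1:\int|R||C|^2<\infty\}$ converge exponentially to $e^{i\phi}C_*$ for some constant $\phi$.
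\end{theorem}

\begin{proof}
We use the polar variables familiar from the homogeneous problem \cite{Eckhaus,Kao}. With $C=\rho e^{i\chi}$ and $k=\chi'$,
\begin{equation}\label{polar}
\partial_T\rho=\rho''+R\rho-\rho(k-3\rho^2)^2,\qquad
\rho^2\partial_T\chi=J',\qquad J=\rho^2k-\tfrac52\rho^4 .
\end{equation}
The flux $J=\Im(\bar CC')-\frac52|C|^4$ vanishes at infinity and at the zeros of $C$.

(ii) Take a maximal interval on which $\rho>0$. By the first equation, $(k-3\rho^2)^2$ is independent of $T$, and by continuity so is $k$. Thus $\partial_T\chi$ is independent of $X$. Integrating the second equation over the interval gives $\partial_T\chi\int\rho^2=0$.

(i) A stationary state has $J=0$, so $k=\frac52\rho^2$ and $\rho$ solves Eq.~\eqref{r}. The functional $\int(r'^2-Rr^2+r^6/12)$ is coercive on $\mathcal X$, which embeds compactly in $L^2$. Its infimum is negative because $\Lambda>0$. The modulus of a minimiser is a positive solution. Since $R\to-\infty$, every decaying solution is a Schwartz function.

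Uniqueness follows as in Ref.~\cite{Brezis}. A positive solution $r_i$ is the zero-energy ground state of $-\partial_X^2-R+r_i^4/4$. Given two such solutions, test each operator on the other solution and add. This gives $\int(r_1^4-r_2^4)(r_1^2-r_2^2)\le0$, so $r_1=r_2$.

(iii) Write $C=e^{i\vartheta}(r+f+ig)$ and $D=\partial_X-r'/r$, so that $-D^\dagger D=\partial_X^2+R-r^4/4$. Linearising Eq.~\eqref{polar} with $\rho=r+f$ and $\chi=\vartheta+g/r$ gives
\begin{equation}\label{L}
\partial_Tf=-D^\dagger Df-6r^4f+r^2Dg,\qquad
\partial_Tg=-D^\dagger Dg+5D^\dagger(r^2f).
\end{equation}
The two couplings are adjoint to each other up to the factor $5$. Hence $\mathcal L$ is symmetric for the inner product $\langle\cdot,\cdot\rangle_5$ with squared norm $\int(5f^2+g^2)$. It differs from $-D^\dagger D$ by terms of order at most one with bounded coefficients, so it is self-adjoint with compact resolvent. Completing the square,
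\begin{equation}\label{square}
-\langle(f,g),\mathcal L(f,g)\rangle_5=\int\left[5(Df)^2+5r^4f^2+(Dg-5r^2f)^2\right].
\end{equation}
This is non-negative, and vanishes only for $f=0$ and $g\propto r$.

The nonlinearity is smooth from $\mathcal X$ to $L^2$. For a semilinear parabolic equation, a curve of equilibria with a simple zero eigenvalue and a spectral gap is exponentially stable with asymptotic phase (Ref.~\cite{Henry}, Sec.~5.1). This gives the last claim.
\end{proof}

Let $\lambda>0$ be the spectral gap. The $\langle\cdot,\cdot\rangle_5$-complement of the kernel is $\{\int rg=0\}$, which is also its ordinary $L^2$-complement. This subspace is the range of $\mathcal L$, and
\begin{equation}\label{gap}
\|e^{T\mathcal L}c\|_2\le\sqrt5\,e^{-\lambda T}\|c\|_2\qquad\text{if }\ \Re\int\overline{iC_*}\,c=0 .
\end{equation}

Part (ii) excludes a moving phase under a steady modulus, and part (iii) excludes any secondary bifurcation of the fundamental branch. Notice also that the nonlinear gradients do not break the reflection symmetry. A reflection exchanges $e^{ix}$ and $e^{-ix}$, so it acts as $C(X)\mapsto\bar C(-X)$. This leaves Eq.~\eqref{amp} invariant when $R$ is even.

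\subsection{Pinning and drift in the model system}

The neutral phase in Theorem~\ref{T1} is the position of the pattern under its envelope. Arbitrarily small corrections to Eq.~\eqref{amp} can move it, so the question of drift has to be decided in Eq.~\eqref{pdnls}. The answer involves the integral
\begin{equation}\label{I}
I=\int r\,r'^3=-\int r^2r'r''=-\frac14\int R'r^4 ,
\end{equation}
where the equalities follow from integration by parts and Eq.~\eqref{r}.

\begin{theorem}\label{T2}
Fix $\mu$ and $R$. For all sufficiently small $\epsilon$, Eq.~\eqref{pdnls} has an invariant closed curve $\Gamma\subset L^2(\mathbb R)$. Its points are labelled by a phase $\phi\in\mathbb R/2\pi\mathbb Z$ and have the form
\[
\psi=2\epsilon^{1/2}r(X)\cos\left[x+\vartheta(X)+\phi\right]+O(\epsilon)\quad\text{in }L^2(dx),
\]
where the first term has norm of order one.

(a) \emph{Stability.} Every solution starting within $L^2$-distance $\epsilon^2$ of $\Gamma$ converges exponentially to a solution on $\Gamma$, at a rate at least of order $\epsilon^2$.

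(b) \emph{Pinning.} If $R$ is even, each of these solutions converges to a stationary pattern. On $\Gamma$, the total displacement is at most a quarter of a wavelength.

(c) \emph{Drift.} For any $R$, all these solutions have the mean velocity
\begin{equation}\label{v}
v:=-\lim_{t\to\infty}\frac{\phi(t)}{t}
=\epsilon^4\,\frac{4-3\mu^2}{8\mu^3}\,\frac{I}{\int r^2}+O(\epsilon^5).
\end{equation}
If $(4-3\mu^2)I\neq0$, then $\Gamma$ is a single periodic orbit.

The statements are uniform when a constant is added to $R$, provided that $\Lambda$ stays in a compact subset of $(0,\infty)$.
\end{theorem}

The proof is given in Section~\ref{Methods}. Restoring $\nu$ and $\alpha$, and writing $2\mathcal A(x)$ for the envelope of $\psi$, Eq.~\eqref{v} becomes
\begin{equation}\label{vdim}
v\simeq-\frac{\alpha}{8}\left(\frac4{\mu^2}-\frac3{\nu^2}\right)
\frac{\int\mathcal A^4\,\partial_x\gamma\,dx}{\int\mathcal A^2\,dx}.
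\end{equation}
This law has no adjustable parameter.

For a Gaussian pump, take any $1<\Delta_1<\Delta_2$. If $\sigma$ is large enough, part (b) shows that the pattern is pinned for all $\Delta\in[\Delta_1,\Delta_2]$. This range can contain any prescribed number of Gauss--Hermite thresholds, and in particular the whole interval $(\gamma_o^{(2)},\gamma_o^{(3)})$.

\subsection{Direction and onset of the drift}

It remains to identify pumps with $I\ne0$. We say that $R$ is \emph{steeper on the left} if $XR'(X)<0$ for $X\neq0$, and
\[
R'(X_-)>|R'(X_+)|\quad\text{whenever}\quad X_-<0<X_+,\quad R(X_-)=R(X_+).
\]
An example is the skewed Gaussian $R=\Delta-y^2$, with $y=X-b(\sqrt{1+X^2}-1)$ and $0<b<1$. Indeed, $|R'|=2|y|y'$, and $y'$ is positive and decreasing.

\begin{theorem}\label{T3}
If $R$ is steeper on the left, then $I>0$ at every pump strength above threshold. Hence, for small $\epsilon$, the pattern drifts from the steep flank towards the gentle flank if $\mu/\nu<2/\sqrt3$, and in the opposite direction if $\mu/\nu>2/\sqrt3$.
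\end{theorem}

\begin{proof}
We first show that $r$ has only one critical point. With $h=r^4/4-R$, the pair $(r',h)$ obeys
\[
(r')'=r\,h,\qquad h'=r^3\,r'-R' .
\]
Regard this as a linear system with positive couplings, whose forcing is positive for $X>0$. If $r'=0$ and $h\ge0$ at some $X_1\ge0$, then $r'>0$ on $(X_1,\infty)$, contradicting decay. The mirror argument applies to $X_1\le0$. Thus $r''<0$ at every critical point, and there is only one.

For $0<\rho<\max r$, let $X_-(\rho)<X_+(\rho)$ be the two points where $r=\rho$. Set $F(\rho)=r'(X_-)^2-r'(X_+)^2$. This function tends to zero at both ends of the interval, and Eq.~\eqref{r} gives
\[
\frac{dF}{d\rho}=2\rho\,[R(X_+)-R(X_-)].
\]
Suppose that $F\le0$ somewhere inside. Then $F$ has an interior minimum with $F\le0$. There $R(X_+)=R(X_-)$, so $X_-<0<X_+$. Moreover $|r'(X_-)|\le|r'(X_+)|$, so
\[
\frac{d^2F}{d\rho^2}=2\rho\left[\frac{|R'(X_+)|}{|r'(X_+)|}-\frac{R'(X_-)}{|r'(X_-)|}\right]<0 .
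\]
This is impossible at a minimum. Therefore $F>0$, and $I=\int_0^{\max r}\rho F\,d\rho>0$.
\end{proof}

Now lower $R$ by a constant, so that $\Lambda\downarrow0$. Let $e_0>0$ be the normalised top eigenfunction of $\partial_X^2+R$. Bifurcation from a simple eigenvalue \cite{Crandall} gives a branch of solutions of Eq.~\eqref{r} asymptotically proportional to $e_0$. By continuity they are ground states of $-\partial_X^2-R+r^4/4$, so they coincide with $\pm r$. The identity $\Lambda\int re_0=\frac14\int r^5e_0$ then yields
\begin{equation}\label{onset}
r\simeq\left(\frac{4\Lambda}{\int e_0^6}\right)^{1/4}e_0,\qquad
\frac{I}{\int r^2}\simeq\frac{2\int e_0\,e_0'^3}{(\int e_0^6)^{1/2}}\,\sqrt\Lambda .
\end{equation}
The proof of Theorem~\ref{T3}, without the quintic term, shows that $\int e_0e_0'^3>0$. The leading term of Eq.~\eqref{v} thus follows a square-root law with an explicit coefficient, and this law starts at the \emph{primary} threshold. Here the limit $\epsilon\to0$ is taken before $\Lambda\to0$.

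\subsection{Impact of the nonlinear gradients on saturation}

For the Gaussian pump, Eq.~\eqref{onset} gives $r(0)^4\simeq4\sqrt3\,\Lambda$. In terms of $\delta=\gamma_o-\gamma_o^{(0)}\simeq\epsilon^2\Lambda/(2\mu)$,
\begin{equation}
\mathcal A_{\max}^4\simeq8\sqrt3\,\mu\delta .
\end{equation}
References~\cite{Urra,Marin} give $2\sqrt3\,\mu\delta/9$, which is $36$ times smaller. Their exponent $1/4$ is correct, but the amplitude is $\sqrt6$ times larger than they predict. The projection of the gradient terms on the fundamental mode does vanish by parity, as argued in Ref.~\cite{Marin}. However, these terms create the chirp $k=\frac52\rho^2$, which feeds back at quintic order. By Eq.~\eqref{polar}, the coefficient $3^2$ is replaced by $(3-\frac52)^2$.

\section{Discussion}

The drift \eqref{vdim} differs from the classical drift between two ramps \cite{Kramer,Rehberg,Riecke}. Both flanks of the pump select the same local wavenumber, $k=\frac52\rho^2$, whatever their slopes. This is why Eq.~\eqref{amp} gives no motion even for an asymmetric pump. The first correction cancels as well. At the second order, two effects compete. The term $4/\mu^2$ in Eq.~\eqref{vdim} comes from the damped quadrature $\Im\psi$, and the term $3/\nu^2$ from the curvature of the dispersion relation. Since the detuning is set by the forcing frequency, the reversal offers a direct experimental test.

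Our results have three limits. First, the stability is local, so distant attractors with an unsteady modulus are not excluded. Second, Theorem~\ref{T1} concerns the equation on the line. We have not repeated the finite-difference simulations of Ref.~\cite{Marin}, which used a bounded interval. Third, we give no numerical bound on how small $\epsilon$ must be. The drift seen in Ref.~\cite{Marin} for Eq.~\eqref{pdnls} occurs at $\mu=0.45$ and $\gamma_o\simeq0.837$, where $\gamma_o-\mu$ is comparable to $\mu$. We neither dispute nor explain that observation or the experiment. Theorem~\ref{T1} shows that a bifurcation of the fundamental state of Eq.~\eqref{amp} cannot be their cause.

\section{Conclusions}

We have described the long-time motion of localised Faraday patterns under a wide pump, at any fixed scaled distance above onset. The fundamental state of the amplitude equation never loses stability. In the pdnlS equation, even pumps pin the pattern, whereas skewed pumps sustain a stable periodic drift whose speed and direction are given by Eq.~\eqref{vdim}. The mechanism of drift under a strong symmetric pump remains open.

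\section{Methods\label{Methods}}

We prove Theorem~\ref{T2} in four steps. We construct a circle of approximate solutions, compute its rotation frequency, prove that it is linearly attracting, and find an exact invariant curve next to it.

\subsection*{Approximate solutions}

Set $\psi=\epsilon^{1/2}(U+i\eta V)$ with $U,V$ real. Equation~\eqref{pdnls} is exactly
\begin{equation}\label{UV}
\partial_TU=R_\epsilon U+(N+P)V,\qquad
\eta^2\partial_TV=-AV-(N+P)U,
\end{equation}
where
\[
N=\frac{1+\partial_x^2}{\epsilon},\quad P=U^2+\eta^2V^2,\quad
R_\epsilon=\frac{e^{2\eta^2R}-1}{2\eta^2},\quad A=1+\eta^2R_\epsilon\ge\frac12 .
\]
We write $\|\cdot\|_2$ for the norm of $L^2(dX)$. For pairs we use the Hilbert norm
\[
\|(U,V)\|^2=\|U\|_2^2+\eta^2\|V\|_2^2=\tfrac12\|\psi\|_{L^2(dx)}^2 .
\]

We seek real solutions $(U,V)=\sum_{n\ \mathrm{odd}}(U_n,V_n)(X)\,e^{in\theta}$, with $\theta=x+\phi+\Omega T$. On the $n$-th harmonic, $\partial_T$ acts as $in\Omega$, and $N$ acts as
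\[
\frac{1-n^2}{\epsilon}+in\partial_X+\frac\epsilon4\partial_X^2 .
\]
Expand $U_n$, $V_n$ and $\Omega=\sum_{m\ge1}\epsilon^m\Omega_m$ in powers of $\epsilon$. At order zero only $n=\pm1$ is present. For $U_1=C$ and $V_1=W$, the limit of Eq.~\eqref{UV} is
\begin{equation}\label{CW}
\partial_TC=RC+iW'+2|C|^2W+C^2\bar W,\qquad W=-iC'-3|C|^2C .
\end{equation}
Eliminating $W$ gives Eq.~\eqref{amp}, so we start from $C_*$.

Suppose that all orders below $m$ are known. For $|n|\ge3$, the equations at order $\epsilon^{m-1}$ give $U_n^{(m)}$ and $V_n^{(m)}$ on dividing by $1-n^2$. Only finitely many are non-zero. For $n=1$, we eliminate $V_1^{(m)}$ at order $\epsilon^m$ and obtain
\[
\mathcal LU_1^{(m)}-i\Omega_mC_*=\text{a known Schwartz function}.
\]
By Theorem~\ref{T1}, this determines a unique real $\Omega_m$ and a unique $U_1^{(m)}\in\mathcal X$ orthogonal to $iC_*$.

This solution is again Schwartz. Indeed, it satisfies an equation $c''+Rc=F$, with $F$ in every polynomially weighted $L^2$ space. Since $R\le-1$ outside a compact set, weighted energy estimates put $c$ and $c'$ in the same spaces. Differentiating the equation controls the higher derivatives.

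Truncate the series after $\epsilon^4$, and let $\Phi(\phi)$ be the resulting pair at $T=0$. A dot will denote $d/d\phi$. The Taylor remainders of $R_\epsilon$ grow at most polynomially in $X$, so both equations \eqref{UV} hold up to $O(\epsilon^4)$ in $L^2$. After dividing the second by $\eta^2$, the residual of $\Phi(\phi+\Omega T)$ is $O(\epsilon^3)$ in the norm $\|\cdot\|$. The same holds for its $\phi$-derivative. As $\epsilon\to0$, the curve $\Phi$ is $C^2$-close to a round circle of radius $\ell=(2\int r^2)^{1/2}$.

We always have $\Phi(\phi+\pi)=-\Phi(\phi)$. If $R$ is even, the recursion is invariant under $(X,\theta,\Omega)\mapsto(-X,-\theta,-\Omega)$. Uniqueness then implies that $\Omega=0$ and that $x\mapsto-x$ sends $\Phi(\phi)$ to $\Phi(-\phi)$.

\subsection*{The drift frequency}

In this subsection, $C=U_1$ and $W=V_1$ denote the full series. Define real quantities $s,Q,Y,j$ by
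\[
s=|C|^2,\qquad \bar CW=Q+iY,\qquad j=\Im(\bar CC').
\]
The symbol $\star$ stands for real constants, independent of $X$, whose values will not matter. At order zero,
\begin{equation}\label{zero}
C=re^{i\vartheta},\qquad C'=(r'+\tfrac52ir^3)e^{i\vartheta},\qquad W=-(\tfrac12r^3+ir')e^{i\vartheta},
\end{equation}
so that $Q=-s^2/2$, $Y=-s'/2$ and $j=5s^2/2$. Up to $O(\epsilon^3)$, the equations for $n=3$ give
\begin{align*}
U_3&=\frac\epsilon8C^3+\frac{\epsilon^2}{64}\left[C^2W+3i(C^3)'+6sC^3\right],\\
V_3&=\frac\epsilon8C^2W+\frac{\epsilon^2}{64}\left[RC^3+3i(C^2W)'+4sC^2W+2C^4\bar W\right].
\end{align*}
Higher harmonics enter the equations for $n=1$ only at order $\epsilon^3$ or beyond.

Multiply the two equations for $n=1$ by $\bar C$ and $-\bar W$, add them, and take the imaginary part:
\begin{equation}\label{balance}
\Omega\,(s-\eta^2|W|^2)=\left[Q+\frac\epsilon4\Im(\bar CW'+\bar WC')\right]'+M ,
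\end{equation}
where $M=\Im[\bar C(PV)_1+\bar W(PU)_1]$. Expanding the products, up to $O(\epsilon^3)$,
\begin{align}
M&=-2(s-\eta^2|W|^2)Y+\Im\left(5\bar C^2\bar WU_3+\bar C^3V_3\right)-4|U_3|^2Y\nonumber\\
&=-2(s-\eta^2|W|^2)Y-\frac\epsilon2s^2Y+\star\,\epsilon^2s^3s' .\label{M}
\end{align}
The last term is $\epsilon^2/64$ times
\[
45s^2\Re(\bar WC')+3\Re[\bar C^3(C^2W)']-32s^3Y,
\]
which equals $(-135+15+32)\,r^7r'$ at order zero, by Eq.~\eqref{zero}.

Next, multiply the second equation for $n=1$ by $\bar C$. Since $\eta^2\Omega=O(\epsilon^3)$,
\begin{multline*}
A(Q+iY)-j+\frac i2s'+\frac\epsilon4\bar CC''+3s^2+3\bar C^3U_3+6s|U_3|^2\\
+\eta^2\left[2s|W|^2+(Q+iY)^2\right]=O(\epsilon^3).
\end{multline*}
Here $\Im(\bar C^3U_3)=\frac{\epsilon^2}{64}s^2(Y+\frac92s')+O(\epsilon^3)$ and $\Re(\bar CC'')=rr''-\frac{25}4s^3+O(\epsilon)$. The imaginary and real parts are therefore
\begin{align}
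Y&=-\frac12(1-\eta^2R)s'-\frac\epsilon4j'+\star\,\epsilon^2s^2s'+O(\epsilon^3),\label{Y}\\
j&=Q+3s^2+\frac\epsilon4rr''+\star\,\epsilon s^3+O(\epsilon^2).\label{j}
\end{align}

Equations \eqref{M} and \eqref{Y} give $M=ss'+\star\,\epsilon s^2s'+O(\epsilon^2)$, which is an exact derivative to this order. Integrating Eq.~\eqref{balance} over the line shows that $\Omega_1=0$.

We may now integrate Eq.~\eqref{balance} from $-\infty$ to $X$. At order zero, $\Im(\bar CW'+\bar WC')=r'^2-rr''-\frac52s^3$. Together with Eq.~\eqref{j}, this gives, up to $O(\epsilon^2)$,
\begin{equation}\label{j2}
Q=-\frac{s^2}2+\frac\epsilon4(rr''-r'^2)+\star\,\epsilon s^3,\qquad
j=\frac{5s^2}2+\frac\epsilon4(2rr''-r'^2)+\star\,\epsilon s^3 .
\end{equation}

Finally, integrate Eq.~\eqref{balance} over the line, keeping order $\epsilon^2$. Every term of the form $s^ms'$ drops out, including all the starred terms and $\epsilon s^2Y$. What remains is
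\[
\Omega\int r^2=-\eta^2\int Rss'+2\eta^2\int|W|^2Y+\frac\epsilon2\int sj'+O(\epsilon^3).
\]
We evaluate the three terms to order $\epsilon^2$, using Eqs.~\eqref{I}, \eqref{zero} and \eqref{j2}:
\begin{gather*}
\frac{\eta^2}2\int R'r^4=-2\eta^2I,\qquad
-2\eta^2\int rr'\left(r'^2+\frac{r^6}4\right)=-2\eta^2I,\\
-\frac{\epsilon^2}{4}\int rr'(2rr''-r'^2)=\frac34\epsilon^2I .
\end{gather*}
Since $4\eta^2=\epsilon^2/\mu^2$, we conclude that
\begin{equation}\label{Omega}
\Omega=\epsilon^2\left(\frac34-\frac1{\mu^2}\right)\frac{I}{\int r^2}+O(\epsilon^3).
\end{equation}

\subsection*{Linear stability in the model system}

Linearising Eq.~\eqref{UV} along $(U,V)=\Phi(\phi+\Omega T)$ gives, for $z=(p,q)$,
\begin{equation}\label{lin}
\begin{aligned}
\partial_Tp&=(R_\epsilon+2UV)p+(N+U^2+3\eta^2V^2)q,\\
\eta^2\partial_Tq&=-(A+2\eta^2UV)q-(N+3U^2+\eta^2V^2)p .
\end{aligned}
\end{equation}
Let $E_\phi(T)$ be its propagator. The identities below hold for $H^2$ data and extend by density. The operator $N$ cancels in the energy balance. Moreover, $U$ and $V$ are uniformly bounded, $R_\epsilon$ is uniformly bounded above, and $A\ge\frac12$. Hence
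\begin{equation}\label{energy}
\frac d{dT}\|z\|^2+\frac12\|q\|_2^2+2\int R_\epsilon^-p^2\le K\|z\|^2,
\end{equation}
where $R_\epsilon^-=\max(-R_\epsilon,0)$ and $K$ is independent of $\epsilon$, $\phi$ and $T$. The tangent $\dot\Phi$ solves Eq.~\eqref{lin} up to the residual. On bounded time intervals it follows that
\begin{equation}\label{tangent}
E_\phi(T)\dot\Phi(\phi)=\dot\Phi(\phi+\Omega T)+O(\epsilon^3).
\end{equation}

\begin{lemma}
Fix $T_0>1$ such that $10\,e^{K-2\lambda(T_0-1)}<1/400$. For small $\epsilon$, all $\phi$, and all $z\perp\dot\Phi(\phi)$, one has $\|E_\phi(T_0)z\|\le\|z\|/20$.
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence $\epsilon\to0$, with $\|z(0)\|=1$. We pass to subsequences freely. By Eq.~\eqref{energy}, the quantities $\sup_T\|z\|$, $\int_0^{T_0}\|q\|_2^2\,dT$ and $\int_0^{T_0}\!\int R_\epsilon^-p^2\,dT$ are bounded.

\emph{Concentration at the critical wavenumber.} We use a cross term of Shizuta--Kawashima type \cite{Shizuta}. Let $\Pi$ be the Fourier projection on $|N|>L$, and let $G=N^{-1}\Pi$, whose norm is at most $1/L$. Since $\eta^2R_\epsilon$ is uniformly bounded, Eq.~\eqref{lin} gives
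\[
\frac d{dT}\,\eta^2\!\int q\,Gp=-\|\Pi p\|_2^2+\eta^2\|\Pi q\|_2^2+O(L^{-1})\left(\|p\|_2^2+\|q\|_2^2\right).
\]
Integrating in time,
\begin{equation}\label{high}
\int_0^{T_0}\|\Pi p\|_2^2\,dT=O(L^{-1}+\eta^2).
\end{equation}

\emph{The limit equation.} For $\varphi\in C_c^\infty(\mathbb R)$, the function $N(\varphi e^{-i\theta})=(-i\varphi'+\frac\epsilon4\varphi'')e^{-i\theta}$ is bounded in $L^2$. By the first equation in \eqref{lin}, $\int\varphi e^{-i\theta}p$ is therefore bounded in $H^1(0,T_0)$. By the Arzel\`a--Ascoli theorem, we may assume that $e^{-i\theta}p(T)\rightharpoonup c(T)$ in $L^2$ for every $T$, with $c$ weakly continuous. We may also assume that $e^{-i\theta}q\rightharpoonup d$ in space-time $L^2$.

Testing Eq.~\eqref{lin} against $\epsilon\varphi(X,T)e^{-3i\theta}$ shows that $e^{-3i\theta}p$ and $e^{-3i\theta}q$ tend weakly to zero, because $\epsilon N\to-8$ on this harmonic. Up to a uniform $O(\epsilon)$, the coefficients $U^2$ and $UV$ contain only the harmonics $0$ and $\pm2$. Testing against $\varphi(X,T)e^{-i\theta}$ thus shows that $(c,d)$ solves the linearisation of Eq.~\eqref{CW} at $C_*$. In particular,
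\[
d=-ic'-6|C_*|^2c-3C_*^2\bar c,\qquad \partial_Tc=\mathcal Lc .
\]
The first relation shows that $c'$ is square integrable in space-time. With the bound on $R_\epsilon^-p^2$ and weak lower semicontinuity, this gives $c\in L^2(0,T_0;\mathcal X)$. Weak parabolic solutions in this class are unique, so $c(T)=e^{T\mathcal L}c(0)$. The conditions on $z(0)$ pass to the limit as $\|c(0)\|_2\le1$ and $\Re\int\overline{iC_*}\,c(0)=0$. By Eq.~\eqref{gap}, $\|c(T)\|_2^2\le5e^{-2\lambda T}$.

\emph{No loss of norm.} The real function $(1-\Pi)p$ contains only $x$-wavenumbers $\pm(1+\epsilon\zeta/2)$ with $|\zeta|\le2L$. Let $h_L(X)$ be a Schwartz kernel whose Fourier multiplier takes values in $[0,1]$ and equals $1$ for $|\zeta|\le2L$. Then
\[
\|(1-\Pi)p\|_2^2\le2\,\|h_L*(e^{-i\theta}p)\|_2^2 .
\]
The convolution converges pointwise and boundedly to $h_L*c$. Its spatial tails are uniformly small in space-time $L^2$, by the bound on $R_\epsilon^-p^2$ and because $R\to-\infty$. Hence it converges strongly.

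Use Eq.~\eqref{high} and $\eta^2\int\|q\|_2^2\,dT\to0$, and then let $L\to\infty$. With Eq.~\eqref{energy}, we obtain
\begin{align*}
\limsup\|z(T_0)\|^2&\le e^K\limsup\int_{T_0-1}^{T_0}\|z\|^2\,dT\\
&\le2e^K\int_{T_0-1}^{T_0}\|c\|_2^2\,dT<\frac1{400},
\end{align*}
a contradiction.
\end{proof}

\subsection*{The invariant curve}

\emph{The nonlinear flow.} The one-dimensional cubic Schr\"odinger equation has a global, smooth flow on $L^2$. This follows from the Strichartz estimate
\[
\|w\|_{L^4_tL^\infty_x}\lesssim\|w(0)\|_{L^2}+\|\partial_tw+i\partial_{xx}w\|_{L^1_tL^2_x},
\]
and the bounded linear terms in Eq.~\eqref{pdnls} do not affect the argument \cite{Tsutsumi,Cazenave}. Let $S$ be the flow over the slow time $T_0$.

Let $w$ be the difference, in the variable $\psi$, between a solution and $\Phi(\phi+\Omega T)$, with $\|w(0)\|=O(\epsilon^2)$. The approximate solution is $O(\epsilon^{1/2})$ pointwise. Apart from the residual, the equation for $w$ thus differs from the linearised equation by a coefficient of size $O(\epsilon^{1/2}|w|+|w|^2)$. The same is true of the variational equation along the solution.

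As long as $\|w\|=O(\epsilon^2)$, the Strichartz estimate and a continuity argument give $\|w\|_{L^4_tL^\infty_x}=O(\epsilon^2)$ on each unit interval of $t$. There are $O(\epsilon^{-2})$ such intervals, so the extra coefficient is $O(\epsilon^{1/2})$ in $L^1_tL^\infty_x$. Gronwall's inequality and Eq.~\eqref{energy} then maintain $\|w\|=O(\epsilon^2)$ up to $T_0$. For $\|z\|=O(\epsilon^2)$, Duhamel's formula gives
\begin{equation}\label{S}
S(\Phi(\phi))=\Phi(\phi+\Omega T_0)+O(\epsilon^3),\qquad
dS(\Phi(\phi)+z)=E_\phi(T_0)+O(\epsilon^{1/2}).
\end{equation}
The same estimates hold at intermediate times.

\emph{The graph transform.} We follow Hadamard's method \cite{Fenichel}. Each point near the circle is uniquely $\Phi(\phi)+z$, with $z$ small and $z\perp\dot\Phi(\phi)$. Consider the tube $\|z\|\le\epsilon^2$, lift $\phi$ to $\mathbb R$, and denote images under $S$ by a tilde. By the Lemma and Eq.~\eqref{S},
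\begin{equation}\label{tube}
\max\left(\|\tilde z\|,\ \ell\,|\tilde\phi-\phi-\Omega T_0|\right)\le\frac{\|z\|}{15}+O(\epsilon^3).
\end{equation}
In particular, $S$ maps the tube into itself. For two points of the tube, put $a=\ell(\phi_1-\phi_0)$ and $b=\|z_1-z_0\|$. We claim that
\begin{equation}\label{cone}
\max\left(|\tilde a-a|,\ \tilde b\right)\le\frac{|a|+b}{10}.
\end{equation}
If $|a|\ge2\epsilon^2$, this follows from Eq.~\eqref{tube}. Otherwise, the segment joining the two points lies within $O(\epsilon^2)$ of $\Phi(\phi_0)$. Up to $o(|a|+b)$, its tangential and normal components are $a$ and $z_1-z_0$, and the corresponding statement holds for the images. The mean value theorem, Eqs.~\eqref{tangent} and \eqref{S}, and the Lemma then bound the left side of Eq.~\eqref{cone} by $b/20+o(|a|+b)$. This proves the claim.

Consider the periodic graphs $z=z(\phi)$ in the tube on which $b\le|a|$. They form a complete space for the uniform distance. On such a graph, Eq.~\eqref{cone} gives $|\tilde a-a|\le|a|/5$ and $\tilde b\le|a|/5$, so its image is a graph of the same kind.

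A point at distance $b$ from the graph, measured at fixed $\phi$, is mapped to within $b/10+b/10$ of the image graph. The graph transform is therefore a contraction with ratio $1/5$. Its unique fixed graph $\Gamma$ attracts the whole tube at this rate. By Eq.~\eqref{tube}, $\Gamma$ lies within $O(\epsilon^3)$ of $\Phi$.

The image of $\Gamma$ under the flow for a time $T\le T_0$ lies in the tube, and $S$ maps it onto itself. It is therefore contained in $\Gamma$. Thus $\Gamma$ is invariant under the flow.

\emph{Proof of (a).} The tube contains the $\epsilon^2$-neighbourhood of $\Gamma$ in $L^2(dx)$. For an orbit $y_n=S^ny_0$ in the tube, let $\hat y_n\in\Gamma$ have the same phase as $y_n$. Both $\|y_n-\hat y_n\|$ and $\|S\hat y_n-\hat y_{n+1}\|$ are $O(5^{-n})$. On $\Gamma$, the inverse of $S$ expands phase differences by at most $5/4$. Hence $S^{-n}\hat y_n$ converges to a point $y_\infty\in\Gamma$, and summing a geometric series gives $\|y_n-S^ny_\infty\|=O(5^{-n})$. Equation~\eqref{S} extends this to intermediate times. Each step lasts $t=2\mu T_0/\epsilon^2$, which gives the rate.

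\emph{Proof of (b).} By uniqueness, $\Gamma$ is invariant under $x\mapsto-x$ and $\psi\mapsto-\psi$. These act as $\phi\mapsto-\phi$ and $\phi\mapsto\phi+\pi$. The four points with $\phi\in\frac\pi2\mathbb Z$ are thus the only even or odd functions on $\Gamma$. The flow preserves parity, so they are stationary. Every other orbit on $\Gamma$ is confined between two neighbouring ones. Being monotone in $\phi$, it converges to an equilibrium. Part (a) extends the convergence to nearby solutions.

\emph{Proof of (c).} A flow on a circle has a single rotation number. By Eq.~\eqref{tube}, the phase on $\Gamma$ advances by $\Omega T_0+O(\epsilon^3)$ in each time $T_0$. Hence
\[
v=-\frac{\epsilon^2}{2\mu}\left[\Omega+O(\epsilon^3)\right],
\]
and Eq.~\eqref{Omega} gives Eq.~\eqref{v}. If the leading coefficient is non-zero, $\Gamma$ contains no equilibrium and is therefore a periodic orbit.

\emph{Uniformity.} By the implicit function theorem, $r$ depends continuously on a constant added to $R$ while $\Lambda>0$. So do the gap $\lambda$ and the coefficients of the expansion. On a compact set of such constants we may thus choose a single $K$ and $T_0$. In the proof of the Lemma, we let the constant converge along the sequence. All the other estimates are already uniform. This completes the proof of Theorem~\ref{T2}. \qed

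\end{document}
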